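\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bM}{\overline M}

\begin{document}

\begin{frontmatter}

\title{Power-law spreading of an Anderson mode in the continuous
nonlinear Schr\"odinger equation with disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation (NLSE) on the line, in a
potential of randomly displaced bumps whose $r$th derivative has jumps. The
linear problem has a complete set of exponentially localized Anderson modes
(AMs). We prove that, for almost every realization and every nonzero
nonlinearity, a wave packet prepared in any single AM spreads. The running
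maximum of its mean squared displacement exceeds an explicit power of time
at all large times, and the upper transport exponent satisfies
$\alpha\ge(2r-1)/(2r+3)$ for $r\ge1$. For a Gaussian packet, $\alpha\ge1$.
The value $\alpha=1/3$, predicted for this equation by a continuous time
random walk, therefore fails for a single AM as soon as $r\ge2$, and no
universal subdiffusive exponent can replace it. The spreading is due to fast
waves, which the nonlinearity emits at the initial stage and which travel
ballistically up to their own localization length.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Linear waves in a one-dimensional random medium are localized
\cite{Anderson}. Whether a nonlinearity can set them free is an old question,
relevant to photonic lattices \cite{Lahini} and to Bose--Einstein condensates
\cite{Billy}; see the review \cite{FKS}. The standard model is the NLSE
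\begin{equation}\label{nls}
i\partial_t\psi=\cH\psi+\beta N,\qquad \cH=-\partial_x^2+V(x),\qquad
N=|\psi|^{2s}\psi,\qquad \psi(x,0)=\varphi(x),
\end{equation}
with $x\in\mathbb R$. The main case is $s=1$, where $\beta$ may have either
sign. We also allow integers $s\ge2$ with $\beta\ge0$. Spreading is measured
by the mean squared displacement (MSD) and its transport exponent,
\begin{equation}
M(t)=\int x^2|\psi(x,t)|^2dx,\qquad
\alpha=\limsup_{t\to\infty}\frac{\log M(t)}{\log t}.
\end{equation}

For the lattice version of Eq.~(\ref{nls}), simulations and heuristic
arguments have suggested $\alpha=2/5$ \cite{Sh,PS} and $\alpha=1/3$
\cite{Flach}. Iomin \cite{Iomin} considered the continuous equation, with a
localizing random potential and a single AM as the initial condition. He
replaced the dynamics by a continuous time random walk (CTRW) and obtained
$\alpha=1/3$, or $\alpha=1/(1+2s)$ in general. That replacement is
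phenomenological.

The rigorous results known to us concern lattices and bound the spreading from
above. Bourgain and Wang \cite{BW} obtained an arbitrarily small exponent for
a weak nonlinearity that decays in space. For weak hopping and nonlinearity,
localization over long finite times was proved in \cite{WZ,CSZ}, and recently
for the MSD itself in \cite{MSWZ}. For chains without linear hopping, the peak
of a packet decays more slowly than any power of time \cite{DGHH}. We know of
no earlier proof that an AM spreads at a power-law rate under
Eq.~(\ref{nls}).

Here we give such a proof, and we show that the exponent can exceed the CTRW
value. The potential is the random displacement model
\begin{equation}\label{V}
V(x)=\sum_{n\in\mathbb Z}u(x-y_n),\qquad y_n=n+d_n .
\end{equation}
The $d_n$ are independent, with a common density in $C_c^\infty((0,1/2))$.
The bump $u$ is zero outside $[0,1/2]$, smooth on this closed interval and
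positive inside it. At both ends it vanishes to order exactly $r$, where
$r\ge0$ is an integer. An example is $u=V_0\sin^r(2\pi x)$ with any $V_0>0$.
Thus $V^{(r)}$ is bounded and jumps at the points $y_n$ and $y_n+1/2$, which
we call \emph{edges}. By a theorem of Buschmann and Stolz \cite{BS}, $\cH$
almost surely has pure point spectrum with exponentially decaying
eigenfunctions at all energies. These are the AMs.

We consider two types of initial conditions, and attach two numbers $\nu$ and
$\alpha_*=2-\nu/(2r+3)$ to each.
\begin{itemize}
\item[(A)] $\varphi$ is a real AM of any nonzero amplitude,
$\cH\varphi=\omega\varphi$, while $\beta\ne0$ and $r\ge1$. Here $\nu=2r+7$
and $\alpha_*=(2r-1)/(2r+3)$.
\item[(G)] $\varphi$ is a real Schwartz function that is nonzero at some
edge, for instance a Gaussian, and $r\ge0$. Here $\nu=2r+3$ and $\alpha_*=1$.
\end{itemize}
Put
\begin{equation}
\bM(T)=\frac1T\int_0^TM(t)\,dt,\quad D(T)=\max_{0\le t\le T}M(t),\quad
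\Lambda(T)=1+\max_{1\le t\le T}\frac{D(t)}t .
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{For almost every realization of $V$
the following holds for all $s$, $\beta$ and $\varphi$ as above. For every
$\varepsilon>0$ and all sufficiently large $T$,
\begin{equation}\label{main}
\bM(T)\ge T^{2-\varepsilon}
\big[\max\{T^{1/(2r+3)},\Lambda(T)\}\big]^{-\nu}.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $\alpha\ge\alpha_*$.
\item[(ii)] If $M(t)=O(t^{1+1/(2r+3)})$, in particular if the spreading is at
most diffusive, then $\bM(T)\ge T^{\alpha_*-\varepsilon}$ for all large $T$.
\item[(iii)] In any case,
$D(T)\ge T^{\min\{\alpha_*,\,4/(\nu+2)\}-\varepsilon}$ for all large $T$.
\end{itemize}}

For a single AM and $r=1,2,3,\dots$ this gives
$\alpha\ge1/5,\ 3/7,\ 5/9,\dots$, whereas the MSD is constant for $\beta=0$.

The picture behind case (A) is as follows. The nonlinearity puts a mass of
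order $k^{-2r-9}$ into waves with wave number of order $k$. These move with
speed $2k$ until they reach their localization length $k^{2r+4}$. This takes a
time $T\sim k^{2r+3}$, and they then contribute
$k^{-2r-9}(kT)^2\sim T^{\alpha_*}$ to the MSD. The difficulty is to show that
the rest of the nonlinear solution, about which very little is known at late
times, cannot stop or cancel so weak a signal.

The role of high-momentum tails is familiar from the physics of expanding
condensates \cite{SP,Donsa}. For linear equations, transport was deduced from
transfer matrix bounds in \cite{DT,DLS}. The martingale argument used below
follows Kiselev, Last and Simon \cite{KLS}, and treating $x$ as the evolution
variable is the idea behind one-dimensional local smoothing estimates
\cite{KPV}. The new steps are the computation of the nonlinear emission and
the control of the nonlinear far field by the MSD.

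Sections \ref{sec:transfer} and \ref{sec:test} treat the linear problem and
construct test waves. The emission is computed in Sec.~\ref{sec:initial}, the
far field is estimated in Sec.~\ref{sec:far}, and the two are compared in
Sec.~\ref{sec:exponent}.

We write $\la x\ra=(1+x^2)^{1/2}$ and $\la f,g\ra=\int\bar fg\,dx$, and
$\|\cdot\|$ is an $L^2$ norm. Constants in $\lesssim$ may depend on $V$,
$\varphi$, $\beta$ and fixed exponents, but not on large parameters. A quantity
is \emph{negligible} if it is $O(K^{-n})$ for every $n$, where $K$ is the wave
number at hand. We fix $\theta\in C_c^\infty((-2,2))$ with $0\le\theta\le1$ and
$\theta=1$ on $[-1,1]$. Standard properties of the solution are collected in
Appendix A. In particular,
\begin{equation}\label{basic}
\|\psi(t)\|_{H^1}+\|\psi(t)\|_\infty\lesssim1,\qquad
1\lesssim M(t)=M(-t)\lesssim1+t^2 .
\end{equation}

\section{Transfer matrices at high energies}\label{sec:transfer}

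For $\lambda>0$, let $\cT_E(x,y)$ be the matrix that carries the vector
$(f,f'/\lambda)$ from $y$ to $x$ along solutions of $\cH f=Ef$. We show that
almost surely, for every $1<\gamma<2r+4$ and all sufficiently large $\lambda$,
\begin{equation}\label{transp}
\|\cT_{\lambda^2}(x,y)\|\le C\qquad\text{for }|x|,|y|\le\lambda^\gamma .
\end{equation}

We begin with a deterministic remark. Suppose that
$\|\cT_{\lambda^2}(x,y)\|\le C$ for all $x,y$ in some interval. Replacing
$\lambda^2$ by a complex $E$ changes the coefficient matrix of the first order
system by a matrix of norm $|E-\lambda^2|/\lambda$. Variation of constants and
Gronwall's inequality give, on the same interval,
\begin{equation}\label{pert}
\|\cT_E(x,y)\|\le C\exp\big(C|E-\lambda^2|\,|x-y|/\lambda\big).
\end{equation}

Now take a single bump at the origin. The solution that equals
$e^{i\lambda x}$ to its left equals $ae^{i\lambda x}+be^{-i\lambda x}$ to its
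right, where (Appendix B)
\begin{equation}\label{refl}
|a|^2=1+|b|^2,\qquad b=O(\lambda^{-r-2}).
\end{equation}
In the gap before the $n$th bump, write a real solution as
$Z_ne^{i\lambda x}+\bar Z_ne^{-i\lambda x}$. Then
$Z_{n+1}=aZ_n+\bar be^{-2i\lambda y_n}\bar Z_n$, so that
\begin{equation}
\log\Big|\frac{Z_{n+1}}{Z_n}\Big|
=\operatorname{Re}\Big(\frac{\bar b\bar Z_n}{aZ_n}e^{-2i\lambda y_n}\Big)
+O(|b|^2).
\end{equation}
Let $K$ be a power of two, $\lambda\in[K,2K]$ and
$n_0=\lceil(2K)^\gamma\rceil$. Start from $Z_{-n_0}=1$ or $Z_{-n_0}=i$. Then
$Z_n$ depends only on the $d_j$ with $j<n$. Since $d_n$ has a smooth density,
the mean of $e^{-2i\lambda y_n}$ is negligible. The increments of $\log|Z_n|$
are therefore $O(K^{-r-2})$, with conditional means $O(K^{-2r-4})$. The
conditional means add up to $o(1)$ over $|n|\le n_0$, and Azuma's inequality
yields
\begin{equation}
\mathbb P\Big(\max_{|n|\le n_0}\log|Z_n|>1\Big)\le\exp(-cK^{2r+4-\gamma}).
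\end{equation}

Sum this over both starting values, over a grid of $\lambda\in[K,2K]$ with mesh
$1/n_0$, and over $K$. By the Borel--Cantelli lemma, almost surely
$|Z_n|\le e$ at all grid points once $K$ is large. Inside a bump the length of
$(f,f'/\lambda)$ changes by a factor $e^{O(1/\lambda)}$. Hence
$\cT_{\lambda^2}(x,-n_0)$ is bounded for $|x|\le n_0$. Its determinant is one,
so its inverse is bounded too, and so is $\cT_{\lambda^2}(x,y)$.
Eq.~(\ref{pert}) extends the bound from the grid to all $\lambda$. Taking a
sequence $\gamma\uparrow2r+4$ proves (\ref{transp}).

We need one more almost sure property: \emph{every AM is nonzero at some
edge}. The lengths $\ell_0,\ell_1$ of two given consecutive gaps almost surely
have an irrational ratio. An AM cannot vanish identically on a gap. If it
vanished at all four ends, we would have $\omega>0$ and
$\sqrt\omega\,\ell_0,\sqrt\omega\,\ell_1\in\pi\mathbb N$, a contradiction.

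From now on we fix a realization with these properties. The rest of the
argument is deterministic.

\section{Test waves}\label{sec:test}

Fix a small $\delta>0$ and put $\gamma=2r+4-\delta$. Choose $q\ge0$ in
$C_c^\infty((1,16))$ with $\sum_{j\in\mathbb Z}q(4^{-j}E)=1$ for $E>0$. For
large $K$ and $|x_0|\le K^\gamma$, let $f(x,E)$ solve $\cH f=Ef$ with
$(f,f')=(1,0)$ or $(f,f')=(0,K)$ at $x_0$. The function
\begin{equation}\label{kernel}
\cK_K(x,t)=\frac1{2\pi}\int e^{-iEt}q(E/K^2)f(x,E)\,dE
\end{equation}
solves $i\partial_t\cK_K=\cH\cK_K$.

Let $|x|\le K^\gamma$ and $E\in[K^2,16K^2]$. By (\ref{transp}) and
(\ref{pert}), $f$ and $f'/K$ are bounded on the complex disc of radius
$K/\la x-x_0\ra$ around $E$. Cauchy's estimates give
\begin{equation}\label{fder}
|\partial_E^nf|+K^{-1}|\partial_E^nf'|\le C_n\big(\la x-x_0\ra/K\big)^n,
\qquad n\ge0 .
\end{equation}
Integrating by parts in $E$, we find
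\begin{equation}\label{decay}
|\cK_K|+K^{-1}|\partial_x\cK_K|\le
C_nK^2\Big(1+\frac{K|t|}{\la x-x_0\ra}\Big)^{-n}.
\end{equation}
The constants do not depend on $x_0$. Thus, for $|x|\le K^\gamma$, both $\cK_K$
and $\partial_x\cK_K$ are negligible in $L^1(dx\,dt)$ and $L^2(dx\,dt)$ outside
the cone
\begin{equation}\label{cone}
|t|\le\la x-x_0\ra K^{\delta-1}.
\end{equation}
This is the reason for prescribing data at a fixed position instead of a fixed
time. A wave launched at $t=0$ is partly reflected back to the origin, where
$\psi$ is large. The test wave has no such component.

If $g$ solves the linear equation and $G=\chi(x)g$ with a smooth compactly
supported $\chi$, then
\begin{equation}\label{Geq}
i\partial_tG=\cH G+R,\qquad R=2\chi'g_x+\chi''g .
\end{equation}

\section{Initial time dynamics: Emission of fast waves}\label{sec:initial}

In this section $x_0$ is a fixed edge with $\varphi(x_0)\ne0$, and $K=k$ is
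large. We take the data $(1,0)$ for odd $r$ and $(0,k)$ for even $r$. For
$k^{1/2}\le L\le k^\gamma/3$, put
\begin{equation}\label{Gdef}
g=k^{-3/2}\cK_k,\qquad \chi=\theta\big((x-x_0)/L\big),\qquad G=\chi g .
\end{equation}
Let $g_l$ and $G_l$ be the same functions with an extra factor $E^{-l}$ in the
integral (\ref{kernel}). They too are negligible outside the cone, and
$g_l=\cH g_{l+1}=i\partial_tg_{l+1}$. By Plancherel's theorem, on the support
of $\chi$,
\begin{equation}\label{gl}
\|g_l(x,\cdot)\|_{L^2_t}+k^{-1}\|\partial_xg_l(x,\cdot)\|_{L^2_t}
\lesssim k^{-2l-1/2}.
\end{equation}
We define the emission amplitude
\begin{equation}\label{A}
\cA=\la G(0),\varphi\ra-i\beta\int_0^\infty\theta(t)\la G,N\ra\,dt,
\end{equation}
and show that, uniformly in $L$,
\begin{equation}\label{Alow}
|\cA|\gtrsim k^{-1-\nu/2}.
\end{equation}

\subsection{Contribution of an edge}

Let $\cC_0$ be the class of functions that are smooth on the closure of each
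interval between edges and decay, with all piecewise derivatives, faster than
any power of $x$. For $j\ge1$ let $\cC_j=\cC_0\cap C^{j-1}(\mathbb R)$. Square
brackets denote jumps at edges. For $2\le j\le r+2$, the operator $\cH$ maps
$\cC_j$ into $\cC_{j-2}$, and
\begin{equation}\label{jump}
[(\cH F)^{(j-2)}]=-[F^{(j)}]+[V^{(j-2)}]F .
\end{equation}
The last term is zero unless $j=r+2$. Terms containing derivatives of $\chi$
are negligible for such $F$, so
\begin{equation}\label{shift}
\la G_l(0),F\ra=\la G_{l+1}(0),\cH F\ra+\text{negligible},\qquad F\in\cC_2 .
\end{equation}

We claim that for $F\in\cC_r$, with constants $c_l>0$,
\begin{equation}\label{edge}
|\la G_l(0),F\ra|=k^{-2l-r-1/2}\big(c_l\,|[F^{(r)}](x_0)|+o(1)\big).
\end{equation}
Indeed, for $F\in\cC_0$, Green's formula between consecutive edges gives
\begin{equation}\label{green}
E\int\chi fF\,dx=\sum_{\text{edges }y}\chi\,\big(f'[F]-f[F']\big)(y)
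+\int\chi fF_1\,dx+\text{negligible},
\end{equation}
where $F_1\in\cC_0$ is $\cH F$ computed piecewise. It follows that
$\int\chi fF\,dx=O(1/k)$ for every $F\in\cC_0$. In particular, the last
integral in (\ref{green}) is $O(1/k)$.

For $F\in\cC_r$, apply (\ref{shift}) $\lfloor r/2\rfloor$ times, and then use
(\ref{green}) and (\ref{jump}). Up to a sign, the right side of (\ref{green})
becomes
\[
\sum_y\chi f'[F^{(r)}]+O(1)\quad(r\text{ even}),\qquad
\sum_y\chi f[F^{(r)}]+O(1/k)\quad(r\text{ odd}).
\]
By the choice of data, $f'(y)/k$ in the first case and $f(y)$ in the second
equal $\cos(\sqrt E(y-x_0))+o(1)$ for each fixed $y$. They are uniformly
bounded by (\ref{fder}), and the jumps are summable. After the integration over
$E/k^2$, the terms with $y\ne x_0$ tend to zero by the Riemann--Lebesgue lemma
and dominated convergence. The term $y=x_0$ gives (\ref{edge}).

\subsection{Remainder estimate}

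Let $0\le j\le r+2$, and let $\la x\ra F(t)$ be bounded in $H^j$ for
$0\le t\le2$. Then
\begin{equation}\label{rem}
\Big|\int_0^2\la G_l,F\ra\,dt\Big|\lesssim k^{-2l-j-1+\delta}.
\end{equation}
To see this, put $p=\lfloor j/2\rfloor$ and $F_p=\cH^p(\chi F)$. For even $j$
write the integrand as $\la g_{l+p},F_p\ra$. For odd $j$ write it as
$\la\partial_xg_{l+p+1},\partial_xF_p\ra+\la g_{l+p+1},VF_p\ra$. By (\ref{gl}),
each first factor has $L^2_t$ norm $O(k^{-2l-j-1/2})$ at every $x$. Each second
factor has $L^2_x$ norm $O(1/Y)$ on the shell $Y\le\la x-x_0\ra\le2Y$. On that
shell only times $t\le2Yk^{\delta-1}$ matter. By the Cauchy--Schwarz
inequality, its contribution is at most of order
\[
k^{-2l-j-1/2}\,Y^{1/2}\,(Yk^{\delta-1})^{1/2}\,Y^{-1}=k^{-2l-j-1+\delta/2}.
\]
There are $O(\log k)$ dyadic shells, and (\ref{rem}) follows.

\subsection{The amplitude}

In case (G), $\cH\varphi\in\cC_r$, and its $r$th derivative has the jump
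$[V^{(r)}]\varphi\ne0$ at $x_0$. By (\ref{shift}) and (\ref{edge}), the first
term of (\ref{A}) is of exact order $k^{-r-5/2}$. Since $\la x\ra N$ is bounded
in $H^{r+2}$ for $0\le t\le2$ (Appendix A), the second term is
$O(k^{-r-3+\delta})$ by (\ref{rem}). This proves (\ref{Alow}) with $\nu=2r+3$.

In case (A), $\varphi\in\cC_{r+2}$. Repeated use of (\ref{shift}) with
$\cH\varphi=\omega\varphi$ shows that the first term of (\ref{A}) is
negligible. In the second we integrate by parts twice in time:
\begin{equation}\label{ibp}
\int_0^\infty\theta\la G,N\ra dt=i\la G_1(0),\varphi^{2s+1}\ra
-\la G_2(0),N_t(0)\ra-\int_0^2\la G_2,\partial_t^2(\theta N)\ra dt .
\end{equation}
The equation $\varphi''=(V-\omega)\varphi$ gives
\begin{equation}\label{key}
\cH\varphi^{2s+1}=-2sV\varphi^{2s+1}+(2s+1)\omega\varphi^{2s+1}
-2s(2s+1)\varphi^{2s-1}\varphi'^2 .
\end{equation}
The last two terms belong to $C^r$. The $r$th derivative of (\ref{key})
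therefore jumps by $-2s[V^{(r)}]\varphi^{2s+1}\ne0$ at $x_0$. By (\ref{shift})
and (\ref{edge}), the first term on the right of (\ref{ibp}) is of exact order
$k^{-r-9/2}$.

Next, $N_t(0)=-i(\omega+\beta\varphi^{2s})\varphi^{2s+1}$ lies in $\cC_{r+2}$,
so the second term is $O(k^{-r-13/2})$. Finally,
$\la x\ra\partial_t^2(\theta N)$ is bounded in $H^r$ (Appendix A), so the third
term is $O(k^{-r-5+\delta})$ by (\ref{rem}). Since $\beta\ne0$, this proves
(\ref{Alow}) with $\nu=2r+7$.

\section{Long time dynamics: The far field}\label{sec:far}

We now show that a small MSD forces $\psi$ to be small along the whole path of
the fast waves. Fix $0<\eta<1$ and an integer $m\ge2/\eta$. For large $T$ put
$\Lambda=\Lambda(T)$ and
\begin{equation}\label{param}
k=T^\eta\max\{T^{1/(2r+3)},\Lambda\},\qquad v_0=kT^{-\eta/2},\qquad
\mu=\frac{\bM(T)^{1/2}}T .
\end{equation}
By (\ref{basic}), $k\lesssim T^2$ and $\mu\gtrsim1/T$. We choose
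$\delta<1/(2m+4)$, depending only on $r$, $\eta$ and $m$, so small that for
large $T$
\begin{equation}\label{delta}
4T\le v_0^{\gamma(1-\delta)-1},\qquad k^{(2m+4)\delta}\le T^{\eta/4}.
\end{equation}
The first condition can be met because $v_0\ge T^{1/(2r+3)+\eta/2}$, while
$\gamma(1-\delta)-1\to2r+3$ as $\delta\to0$.

For $X\ge S\ge1$, consider the box $B(X,S)=\{X\le|x|\le2X,\ |t|\le S\}$. We
call $v=X/S$ its speed, and define
\begin{equation}
e(X,S)=S^{-1/2}\big(\|\psi_x\|_{L^2(B)}+v\|\psi\|_{L^2(B)}\big),\qquad
\Phi(v)=v^{2\delta}(1+k/v)^m .
\end{equation}
By (\ref{basic}), $e(X,S)\lesssim1$. The result of this section is that, for
some constant $c_*\in(0,1)$,
\begin{equation}\label{far}
e(X,S)\lesssim\Phi(X/S)\,\mu\qquad\text{for }1\le S\le c_*T,\quad X\ge S .
\end{equation}

The quantity $e$ controls the nonlinear term. On an interval of length $X$ one
has $\|\psi\|_\infty^2\le2\|\psi\|\|\psi_x\|+\|\psi\|^2/X$. Moreover,
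$|N|\lesssim|\psi|^3$. For $|t|\le S\le T$, the mass in $|x|\ge X$ is at most
$\Lambda S/X^2$. Together these facts give
\begin{equation}\label{Nbox}
X^{1/2}\|N\|_{L^2(B(X,S))}\lesssim\Lambda v^{-3/2}e(X,S).
\end{equation}

Let $\Gamma(\tau)$ be the supremum of $e(X,S)/\Phi(X/S)$ over $1\le S\le\tau$
and $X\ge S$. Then $\Gamma\lesssim1$. Put
$\sigma=\min\{\delta/(2r+3),\eta/5\}$ and $J=\lceil1/\sigma\rceil$. We shall
prove that
\begin{equation}\label{step}
\Gamma(\tau)\lesssim\mu+T^{-\sigma}\Gamma(5\tau)
\qquad\text{for }5^{-J}T\le\tau\le T/5 .
\end{equation}
Iterating $J$ times gives $\Gamma(5^{-J}T)\lesssim\mu+1/T\lesssim\mu$, which is
(\ref{far}) with $c_*=5^{-J}$.

Fix a box with $S\le\tau$. If $v\le v_0$, then $\Phi(v)\ge T$ and
$e/\Phi\lesssim\mu$. We may therefore assume $v\ge v_0$. We treat the half
$x>0$, the other half being identical, and put $I=[X/2,2X]$ and
$\kappa=v^{1-\delta}$. Negligible terms below are $O(\kappa^{-n})$ for all $n$,
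and hence $O(\mu)$.

\subsection{Mass and low frequencies}

Let $\zeta$ rise smoothly from $0$ to $1$ on $[X/2,X]$, with
$|\zeta'|\lesssim1/X$. The continuity equation gives
$|\partial_t\|\zeta\psi\|^2|\le4\|\zeta\psi\|\|\zeta'\psi_x\|$. Hence, for
$|t|\le S$,
\[
\|\zeta\psi(t)\|\lesssim\|\zeta\varphi\|
+X^{-1}S^{1/2}\|\psi_x\|_{L^2(I\times[-S,S])}.
\]
Put $\Omega=\theta(t/S)\psi$. Since $\varphi$ decays rapidly, we obtain
\begin{equation}\label{emass}
e(X,S)\lesssim S^{-1/2}\|\Omega_x\|_{L^2(I\times\mathbb R)}+\mu .
\end{equation}

Let $\hat\Omega(x,E)=\int e^{iEt}\Omega\,dt$. By Eq.~(\ref{nls}),
$\hat\Omega_{xx}+E\hat\Omega=\hat F$, where $|F|\lesssim|\psi|$ and $F=0$ for
$|t|>2S$. Take a smooth $\zeta_1\ge0$, with bounded derivatives, which equals
one on $I$ and is supported in $[X/4,4X]$. Then
\[
\int\zeta_1|\hat\Omega_x|^2dx=
\int\big(E\zeta_1+\tfrac12\zeta_1''\big)|\hat\Omega|^2dx
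-\operatorname{Re}\int\zeta_1\overline{\hat\Omega}\hat F\,dx .
\]
Integrate over all $E\le8\kappa^2$, including negative $E$. The result is at
most a constant times $\kappa^2\|\psi\|^2_{L^2([X/4,4X]\times[-2S,2S])}$. This
rectangle is covered by four boxes with speeds comparable to $v$. Therefore
\begin{equation}\label{low}
S^{-1/2}\|\hat\Omega_x\|_{L^2(I\times\{E\le8\kappa^2\})}
\lesssim v^{-\delta}\Phi(v)\Gamma(5\tau).
\end{equation}

\subsection{High frequencies}

The part $E\ge8\kappa^2$ is estimated by duality. Let $h(x_0,t)$ have norm one
in $L^2(I\times\mathbb R)$ and compact time spectrum in $E\ge8\kappa^2$. With
$\rho=\theta(t/S)h$, we must bound $\iint\bar\rho\,\psi_x\,dx_0\,dt$.

Let $K$ run over $\kappa,2\kappa,4\kappa,\dots$, and let $Q_K$ be the Fourier
multiplier $q(E/K^2)$ in time. The difference $\rho-\sum_KQ_K\rho$ has spectrum
in $E\le4\kappa^2$, at a distance at least $4\kappa^2$ from that of $h$. Since
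$\hat\theta$ is a Schwartz function and $S\ge1$, this difference is negligible
in $L^2$ even after multiplication by $\la t\ra$. By (\ref{basic}), so is its
pairing with $\psi_x$.

Fix $x_0\in I$, and write $\|\rho\|$ for the norm of $\rho(x_0,\cdot)$. Using
the data $(1,0)$ at $x_0$ and convolution in time, define for $x\ge x_0$
\[
G^K=\theta\big((x-x_0)/L_K\big)\,\cK_K*\rho,\qquad L_K=\tau K^{1-\delta}.
\]
On the support of $G^K$ we have
$x\le2vT+2KT\le4TK^{1/(1-\delta)}\le K^\gamma$ by (\ref{delta}), so
Sec.~\ref{sec:test} applies. At $x_0$ we have $G^K=Q_K\rho$ and $G^K_x=0$.
Differentiate $\int_{x_0}^\infty\overline{G^K}\psi\,dx$ using (\ref{nls}) and
(\ref{Geq}), and integrate over $t\in\mathbb R$. For almost every $x_0$ this
gives
\begin{equation}\label{side}
\int\overline{Q_K\rho}\;\psi_x(x_0,t)\,dt
=\iint_{x>x_0}\big(\overline{R^K}\psi-\beta\,\overline{G^K}N\big)\,dx\,dt .
\end{equation}
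The supports of the $Q_K$ have bounded overlap. Plancherel's theorem and
(\ref{fder}) therefore yield
\begin{equation}\label{planch}
\sup_x\Big\|\sum_KG^K(x,\cdot)\Big\|_{L^2_t}\lesssim\|\rho\|,\qquad
\|R^K\|_{L^2_{x,t}}\lesssim KL_K^{-1/2}\|\rho\| .
\end{equation}
By (\ref{decay}), $G^K$ and $R^K$ have $L^1$ norm $O(K^{-n}\|\rho\|)$ outside
the region
\begin{equation}\label{region}
|t|\le\min\{2S+\la x-x_0\ra\kappa^{\delta-1},\,5\tau\}.
\end{equation}
Since $\psi$ and $N$ are bounded, we may restrict the right side of
(\ref{side}) to this region.

The function $R^K$ is supported in $x\ge L_K$. For any $L>0$,
\begin{equation}\label{cheb}
\|\psi\|_{L^2(|x|\ge L,\,|t|\le T)}\le\frac{(2T\bM(T))^{1/2}}L
=\frac{\sqrt2\,T^{3/2}\mu}L .
\end{equation}
As $\tau$ is comparable to $T$, the terms with $R^K$ add up to at most a
constant times
\begin{equation}\label{outer}
\sum_KK^{-1/2+3\delta/2}\mu\|\rho\|\lesssim v^{-1/2+2\delta}\mu\|\rho\| .
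\end{equation}

For the nonlinear terms, cover the part $x\ge x_0$ of (\ref{region}) by the
boxes $B(X_j,S_j)$ with
\[
X_j=2^jX,\qquad S_j=\min\{2S+3X_j\kappa^{\delta-1},5\tau\},\qquad j\ge-1 .
\]
Their speeds $w_j=X_j/S_j$ satisfy $w_j\gtrsim v^{1-2\delta}$ and
$w_j\ge2^jv/T$. By (\ref{planch}) and (\ref{Nbox}), the nonlinear terms add up
to at most a constant times
\begin{equation}\label{inner}
\Lambda\Gamma(5\tau)\|\rho\|\sum_jw_j^{-3/2}\Phi(w_j)\lesssim
\Lambda\Gamma(5\tau)\|\rho\|\,v^{-3/2+(2m+3)\delta}\Phi(v)\log T .
\end{equation}
Here we used that $w^{-1/2}\Phi(w)$ decreases. The first bound on $w_j$ handles
the $O(\log T)$ terms with $2^j\le T$. The second bounds the remaining terms by
a geometric series.

Finally we integrate over $x_0\in I$, using
$\int_I\|\rho\|\,dx_0\lesssim X^{1/2}=S^{1/2}v^{1/2}$. Combining (\ref{emass}),
(\ref{low}), (\ref{outer}) and (\ref{inner}), we arrive at
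\[
e(X,S)\lesssim v^{2\delta}\mu+
\big(v^{-\delta}+\Lambda v^{-1+(2m+3)\delta}\log T\big)\Phi(v)\Gamma(5\tau).
\]
For $v\ge v_0$ the bracket is $O(T^{-\sigma})$, by (\ref{param}) and
(\ref{delta}). Dividing by $\Phi(v)\ge v^{2\delta}$ proves (\ref{step}), and
with it (\ref{far}).

\section{Transport exponent}\label{sec:exponent}

Take the test wave (\ref{Gdef}), with $k$ from (\ref{param}) and
$L=c_*Tk^{1-\delta}/10$. By (\ref{delta}), $k^{1/2}\le L\le k^\gamma/3$ for
large $T$. Eqs.~(\ref{nls}) and (\ref{Geq}) give
$\partial_t\la G,\psi\ra=i\la R,\psi\ra-i\beta\la G,N\ra$. By (\ref{decay}),
$\la G,\psi\ra\to0$ as $t\to\infty$. Hence
\begin{equation}\label{balance}
\cA=-i\int_0^\infty\la R,\psi\ra\,dt
+i\beta\int_0^\infty(1-\theta(t))\la G,N\ra\,dt .
\end{equation}
Up to negligible errors, both integrals may be restricted to the cone
(\ref{cone}), and thus to $t\le T$.

The function $R$ is supported in $|x|\ge L/2$, and
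$\|R\|_{L^2_{x,t}}\lesssim(k/L)^{1/2}$ by (\ref{gl}). By (\ref{cheb}), the
first integral is $O(k^{-1+3\delta/2}\mu)$.

In the second integral $t\ge1$, so within the cone $|x|\ge k^{1-\delta}/3$.
This region is covered by $O(\log T)$ boxes of speed $v=k^{1-\delta}/3$ with
$1\le S\le c_*T$. By (\ref{gl}), (\ref{Nbox}) and (\ref{far}), the integral is
at most of order
\[
k^{-1/2}\Lambda v^{-3/2}\Phi(v)\,\mu\log T\lesssim
k^{-1}\mu\cdot\frac\Lambda k\,k^{(m+4)\delta}\log T\lesssim k^{-1}\mu,
\]
where we used $\Lambda/k\le T^{-\eta}$ and (\ref{delta}).

Thus $|\cA|\lesssim k^{-1+2\delta}\mu$. Comparison with (\ref{Alow}) gives
$\mu\gtrsim k^{-\nu/2-2\delta}$, that is,
\begin{equation}
\bM(T)\gtrsim T^2k^{-\nu-4\delta}\ge
T^{2-(\nu+1)\eta}\big[\max\{T^{1/(2r+3)},\Lambda(T)\}\big]^{-\nu}.
\end{equation}
Since $\eta$ is arbitrarily small, this is (\ref{main}).

Under the hypothesis of (ii) we have $\Lambda(T)\lesssim T^{1/(2r+3)}$, so (ii)
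follows at once. If $\alpha<\alpha_*\le1$, that hypothesis holds, and the
conclusion of (ii) contradicts $\alpha<\alpha_*$. This proves (i).

For (iii), the bound $D(t)\lesssim t^2$ for $t\ge1$ implies
$\Lambda(T)\lesssim D(T)^{1/2}$. According to which entry of the maximum in
(\ref{main}) is larger, either $D(T)\ge T^{\alpha_*-\varepsilon}$ or
$D(T)^{1+\nu/2}\gtrsim T^{2-\varepsilon}$. This completes the proof of the
theorem.

\section{Conclusion}

In the potential (\ref{V}) with $r\ge1$, an arbitrarily weak nonlinearity makes
the MSD of every AM unbounded, with a power-law lower bound. The proof uses no
assumption of chaos, random phases or independent jumps, and no smallness of
$\beta$.

For $r\ge2$ the bound $\alpha\ge(2r-1)/(2r+3)\ge3/7$ excludes the CTRW value
$1/3$ of Ref.~\cite{Iomin}. The bound does not depend on $s$, so it also
excludes $1/(1+2s)$ for the generalized NLSE. It tends to one as $r$ grows.
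Anderson localization of the linear problem therefore does not imply any
universal subdiffusive law for the MSD. The CTRW works with one localization
length, whereas the localization lengths of the continuous equation are
unbounded. In case (G) the fast waves are already present in the initial
condition, and the theorem says that the nonlinearity cannot remove their
effect.

We have proved lower bounds only, and we do not know whether $\alpha=\alpha_*$.
The waves responsible for the bounds carry a vanishing fraction of the mass, so
the theorem does not decide whether the bulk of the packet spreads. It does not
apply to the lattice equation, which has no arbitrarily fast waves. The quantum
NLSE of Ref.~\cite{Iomin} is not treated here.

\appendix

\section{Regularity of the solution}
\renewcommand{\theequation}{A.\arabic{equation}}

Since $V$ is bounded, Eq.~(\ref{nls}) is globally well posed in $H^1$ and
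conserves mass and energy \cite{Caz}. These laws bound $\|\psi\|_{H^1}$, and
hence $\|\psi\|_\infty$. For $s=1$ and $\beta<0$ one also uses the
Gagliardo--Nirenberg inequality. As $\varphi$ is real, uniqueness gives
$\psi(-t)=\overline{\psi(t)}$. The inequalities $|M'|\le4M^{1/2}\|\psi_x\|$ and
$\|\psi\|^2\le2M^{1/2}\|\psi_x\|$ give the remaining bounds in (\ref{basic}).

Because $V\in W^{r,\infty}$, for large $c$ the domain of $(\cH+c)^{j/2}$ is
$H^j$ for integers $0\le j\le r+2$, with equivalent norms. Thus $e^{-it\cH}$ is
uniformly bounded on these spaces. In both cases (A) and (G),
$\la x\ra\varphi\in H^{r+2}$. Duhamel's formula and the estimate
$\|N\|_{H^j}\lesssim\|\psi\|_\infty^{2s}\|\psi\|_{H^j}$ give
$\psi\in C(\mathbb R;H^{r+2})$. Next,
\begin{equation}
i\partial_t(x\psi)=\cH(x\psi)+\beta|\psi|^{2s}x\psi+2\psi_x .
\end{equation}
Gronwall's inequality shows that $x\psi$ is bounded in $H^{r+1}$ on bounded
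time intervals. To justify this, use first the bounded weight $x/\la\xi x\ra$
and then let $\xi\to0$.

Each term of $\partial_x^jN$ with $j\le r+2$ has at least three factors. One of
them carries at most $r$ derivatives, and so remains bounded after
multiplication by $x$. The product of the others lies in $L^2$. Hence
$\la x\ra N$ is bounded in $H^{r+2}$ for $0\le t\le2$.

In case (A), $\psi_t(0)=-i(\omega+\beta\varphi^{2s})\varphi$ belongs to
$H^{r+2}$. The function $\psi_t$ is the mild $L^2$ solution of the linearized
equation, whose coefficients are polynomials in $\psi,\bar\psi$ and act
boundedly on $H^{r+2}$. Existence in $H^{r+2}$ and uniqueness in $L^2$ give
$\psi_t\in C(\mathbb R;H^{r+2})$. The linearized equation then gives
$\psi_{tt}\in C(\mathbb R;H^r)$. Each term of $N$, $N_t$ and $N_{tt}$ contains
an undifferentiated factor $\psi$ or $\bar\psi$, which absorbs the weight.
Since $H^r$ is an algebra for $r\ge1$, $\la x\ra\partial_t^2(\theta N)$ is
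bounded in $H^r$.

\section{Reflection by one bump: Derivation of Eq.~(\ref{refl})}
\renewcommand{\theequation}{B.\arabic{equation}}

Let $f$ be the solution that defines $a$ and $b$. It is bounded uniformly for
large $\lambda$, and conservation of the current gives $|a|^2-|b|^2=1$. To
estimate $b$ we use the usual WKB expansion. Put
\begin{equation}
z=\sum_{j=1}^{r+1}\frac{z_j}{(2i\lambda)^j},\qquad z_1=u,\qquad
z_{j+1}=-z_j'-\sum_{l=1}^{j-1}z_lz_{j-l}.
\end{equation}
Each $z_j$ is a polynomial in $u,\dots,u^{(j-1)}$ and is supported in
$[0,1/2]$. It is Lipschitz for $j\le r$, and $z_{r+1}$ has bounded variation.
By construction, $\pi_\lambda=z'+2i\lambda z+z^2-u$ is a measure on $[0,1/2]$
of total variation $O(\lambda^{-r-1})$.

The function $f_0=\exp(i\lambda x+\int_{-\infty}^xz)$ satisfies
$f_0''=(u-\lambda^2+\pi_\lambda)f_0$. It equals $e^{i\lambda x}$ to the left of
the bump and $c\,e^{i\lambda x}$ to the right, with $c=1+O(1/\lambda)$. The
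Wronskian $ff_0'-f'f_0$ is zero on the left, equals $2i\lambda bc$ on the
right, and has derivative $ff_0\pi_\lambda$. Hence
$\lambda b=O(\lambda^{-r-1})$.

\end{document}
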